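\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\se}{\subseteq}
\newcommand{\Sig}{\Sigma}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
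\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\add}{add}

\begin{document}

\title[Homotopy categories of $n$-exact quasi-categories]{Higher exangulation of the homotopy categories of $n$-exact quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka and Palu proved that exact quasi-categories have extriangulated homotopy categories. We extend this to every $n\ge1$: the homotopy $n$-category of an $n$-exact quasi-category is $n$-exangulated, and we determine when the ordinary homotopy category is. We also show that weakly idempotent complete $n$-exact quasi-categories are precisely the $n$-cluster tilting subcategories of weakly idempotent complete exact quasi-categories. The completeness hypothesis cannot be omitted, which answers a question of Kvamme.
\end{abstract}

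\maketitle

\tableofcontents

\section{Introduction}

Extriangulated categories \cite{NP1} can be enhanced by Barwick's \emph{exact $\infty$-categories} \cite{Ba} or by Chen's \emph{exact dg categories} \cite{Ch}. For the former, the link is a theorem of Nakaoka and Palu \cite[Theorem~4.22, Proposition~4.28]{NP2}: the homotopy category of an exact quasi-category is extriangulated, functorially for exact functors. Klemenc \cite{Kle} then showed that every exact quasi-category is an extension-closed subcategory of a stable one.

In higher homological algebra, exact sequences have $n$ middle terms. The $n$-exact categories of \cite{Ja} and the $(n+2)$-angulated categories of \cite{GKO} are unified by the \emph{$n$-exangulated categories} of \cite{HLN}, which are the extriangulated categories when $n=1$. Recently Mochizuki and Nakaoka \cite{MN} introduced $n$-exact dg categories and proved that
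\begin{itemize}
\item the homotopy category of an $n$-exact dg category is $n$-exangulated, provided that its Hom-complexes have no cohomology in the degrees $-n<i<0$;
\item an $n$-cluster tilting subcategory of an exact dg category is $n$-exact.
\end{itemize}
One is led to ask what holds without the vanishing hypothesis, and whether the second statement has a converse. We answer both questions in the setting of quasi-categories.

Let $\C$ be an $n$-exact quasi-category (Definition~\ref{DefExact}). Thus $\C$ is additive and carries a class of homotopy coherent complexes
\[ X=(A\to X_n\to\cdots\to X_1\to C), \]
called conflations. Equivalence classes of conflations with fixed end terms form an abelian group $\E(C,A)$, and sending a class to its representatives defines a realization $\sfr$. Write $h_k\C$ for the homotopy $k$-category, in which only the homotopy groups $\pi_0,\ldots,\pi_{k-1}$ of the mapping spaces are retained. In particular $h_1\C=h\C$. The axioms of \cite{HLN} can be read in any additive quasi-category (Definition~\ref{DefExang}), and they keep their usual meaning in an ordinary category.

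\begin{thm}[Theorems~\ref{ThmAxioms} and \ref{ThmTrunc}, Proposition~\ref{PropFunctor}, Example~\ref{ExSharp}]\label{ThmA}
Let $\C$ be an $n$-exact quasi-category.
\begin{enumerate}
\item $(h_k\C,\E,\sfr)$ is $n$-exangulated for every $k\ge n$.
\item For any $k\ge1$, it is $n$-exangulated if and only if all conflations remain weakly $n$-exact in $h_k\C$. In particular, $(h\C,\E,\sfr)$ is $n$-exangulated if and only if every conflation becomes a sequence of weak kernels and weak cokernels in $h\C$.
\item Exact functors induce $n$-exangulated functors.
\item The bound in {\rm (1)} is optimal. For each $n\ge2$ there is a $\C$ such that $(h_k\C,\E,\sfr)$ is not $n$-exangulated for any $k<n$, and no realization at all makes $(h\C,\E)$ $n$-exangulated.
\end{enumerate}
\end{thm}

The case $n=1$ is the theorem of Nakaoka and Palu. Under the vanishing hypothesis we have $h_n\C\simeq h\C$, so (1) contains the quasi-categorical form of \cite[Theorem~A]{MN}. That hypothesis is not necessary in general (Example~\ref{ExNonvanishing}), though it is in the stable case (Proposition~\ref{PropStable}).

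\begin{thm}[Theorems~\ref{ThmHull}, \ref{ThmCT} and \ref{ThmCounter}]\label{ThmB}
Let $n\ge1$.
\begin{enumerate}
\item The $n$-exact quasi-categories are exactly the $n$-rigid, $n$-extension closed subcategories of stable quasi-categories.
\item Every weakly idempotent complete $n$-exact quasi-category is an $n$-cluster tilting subcategory of a weakly idempotent complete exact quasi-category, unique up to equivalence. Conversely, every $n$-cluster tilting subcategory of an exact quasi-category is $n$-exact.
\item For each $n\ge2$ there is an ordinary $n$-exact category which is not equivalent, as an $n$-exact category, to an $n$-cluster tilting subcategory of any exact category or exact quasi-category.
\end{enumerate}
\end{thm}

Several cases of (1) and (2) are known. For $n=1$, part (1) is Klemenc's theorem. For ordinary categories, (2) is due to Jasso \cite{Ja} and Kvamme \cite[Theorem~A]{Kv}, the latter building on Ebrahimi's embedding theorem \cite{Eb}. The last sentence of (2) is \cite[Theorem~B]{MN} in the dg setting, and Tomonaga \cite{To} realizes higher stable dg categories as cluster tilting subcategories of stable dg categories. Part (3) answers \cite[Question~1]{Kv} in the negative.

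Our proofs use Klemenc's Verdier quotient, effaceable functors as in \cite{Eb,SW}, and Kvamme's idea of closure under higher extensions. That $h_k\C$ retains weak (co)limits of higher order is an idea of Raptis \cite{Ra}. Our axioms are modelled on those of \cite{Ja,MN}, with filtered objects in place of twisted complexes. We do not spell out the translation to the dg language, and no proof depends on it.

Section~\ref{SecNot} sets up coherent complexes. Section~\ref{SecExact} defines $n$-exact quasi-categories and constructs their stable hulls. Section~\ref{SecCT} treats cluster tilting subcategories. Section~\ref{SecExang} proves Theorem~\ref{ThmA} and ends with the stable case.

\section{Notations and terminology}\label{SecNot}

We use the language of \cite{L1,L2} and fix $n\ge1$. Quasi-categories other than module categories are essentially small. Subcategories are full and closed under equivalences. In a stable quasi-category, $\hom(M,N)$ is the mapping spectrum and $[M,N]=\pi_0\hom(M,N)$. An additive quasi-category is \emph{weakly idempotent complete} if split epimorphisms in its homotopy category have kernels.

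\subsection{Rigid subcategories}

Let $\C$ be an additive subcategory of a stable quasi-category $\D$. Write $\mathscr U*\mathscr V$ for the class of objects $M$ admitting a cofibre sequence $U\to M\to V$ with $U\in\mathscr U$ and $V\in\mathscr V$. This operation is associative. Put
\[ \C_{[a,b]}=\Sig^a\C*\Sig^{a+1}\C*\cdots*\Sig^b\C, \]
which means $0$ if $a>b$. We call $\C$ \emph{$n$-rigid} if $[\C,\Sig^i\C]=0$ for $0<i<n$. We call it \emph{$n$-extension closed} if the fibre of every morphism $C\to\Sig^nA$ with $A,C\in\C$ lies in $\C_{[0,n-1]}$. Both conditions are self-dual.

\begin{lem}\label{LemClosed}
Suppose that $\Sig^j\C*\C\se\C_{[0,j]}$ for $0\le j\le m$. Then $\C_{[0,m]}$ is closed under extensions. The hypothesis holds for $m\le n-2$ if $\C$ is $n$-rigid, and for $m=n-1$ if $\C$ is moreover $n$-extension closed.
\end{lem}
\begin{proof}
By induction, $\C_{[0,m-1]}$ and its shift $\C_{[1,m]}$ are closed under extensions. Hence
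\[ \C_{[0,m]}*\C\se\C_{[0,m-1]}*\C_{[0,m]}=\C_{[0,m]},\qquad \C_{[0,m]}*\C_{[1,m]}=\C_{[0,m]}. \]
Since $\C_{[0,m]}=\C*\C_{[1,m]}$, the first claim follows. For the second, note that $\Sig^j\C*\C$ consists of the fibres of the morphisms $C\to\Sig^{j+1}A$.
\end{proof}

\subsection{Complexes}

Let $\C$ be an additive quasi-category, and let $\Mod\C$ be the stable quasi-category of additive functors from $\C\op$ to spectra. Its pointwise t-structure has as heart the category $\Mod h\C$ of additive functors from $(h\C)\op$ to abelian groups. The Yoneda embedding identifies $\C$ with a subcategory of compact generators whose mapping spectra are connective. Let $\K(\C)$ be the stable subcategory they generate. We use the following standard facts (see \cite[Section~3]{SW} and \cite[Section~7.4]{BCKW}).
\begin{itemize}
\item Additive functors from $\C$ to a stable quasi-category extend uniquely to exact functors on $\K(\C)$. In particular $\K(\C\op)\simeq\K(\C)\op$.
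\item If $\C$ is an ordinary category, $h\K(\C)$ is its bounded homotopy category of chain complexes.
\end{itemize}
As $\C$ is $m$-rigid in $\K(\C)$ for all $m$, Lemma~\ref{LemClosed} gives $\K(\C)=\bigcup_{a,b}\C_{[a,b]}$.

\begin{dfn}
A \emph{complex} $X$ in $\C$ is a diagram $\cdots\to F_{i-1}X\to F_iX\to\cdots$ in $\K(\C)$, zero for $i\ll0$ and constant for $i\gg0$, together with objects $X_i\in\C$ and equivalences $F_iX/F_{i-1}X\simeq\Sig^iX_i$. Its colimit is denoted by $|X|$. Morphisms of complexes are morphisms of diagrams.
\end{dfn}

The connecting maps give differentials $d_i\colon X_i\to X_{i-1}$ in $h\C$, and a morphism $f$ gives a chain map $(f_i)$. For ordinary $\C$ we recover the category of bounded chain complexes, filtered by brutal truncations (compare \cite[Section~1.2.2]{L2}). The \emph{cone} of $f\colon X\to Y$ is given by $F_i\Cone(f)=\cofib(F_{i-1}X\to F_iY)$. Just as for cellular chains, its underlying chain complex is the usual cone, with terms $X_{i-1}\oplus Y_i$ and differential $\left[\begin{smallmatrix}-d&0\\ f&d\end{smallmatrix}\right]$.

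\begin{dfn}
An \emph{$n$-sequence} is a complex $X$ with $X_i=0$ unless $0\le i\le n+1$. We write $X^\flat$ for the diagram $F_0X\to F_nX\to|X|$. For $n$-sequences with the same end terms, we write $X\sim Y$ if there is an equivalence $X^\flat\simeq Y^\flat$ inducing the identities of $X_0$ and $X_{n+1}$.
\end{dfn}

The diagram $i\mapsto\Sig^{-n-1}(|X|/F_{n-i}X)$ is an $n$-sequence in $\C\op$, with the same terms in reverse order and the same differentials up to universal signs. Duality always refers to this operation.

\begin{lem}\label{LemCompare}
Let $\C\se\D$ be $n$-rigid, and let $q\colon\K(\C)\to\D$ extend the inclusion. Let $J(M,N)$ be the fibre of $\hom(M,N)\to\hom(qM,qN)$.
\begin{enumerate}
\item If $M\in\C_{[a,b]}$ and $N\in\C_{[a',b']}$, then $\pi_jJ(M,N)=0$ for $j\ge b'-a-n$. In particular $q$ is fully faithful on $\C_{[a,a+n-1]}$.
\item The functor $q$ identifies complexes in $\C$ with the diagrams in $\D$ that are zero in low degrees, are constant in high degrees, and have $i$-th cofibre in $\Sig^i\C$.
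\end{enumerate}
\end{lem}
\begin{proof}
(1) For $M,N\in\C$, the map in question is the connective cover. So rigidity gives $\pi_jJ(M,N)=0$ for $j\ge-n$. The general case follows by shifts and extensions.

(2) Every complex is an iterated extension of complexes having a single term $T$, in some degree $i$. Such a complex corepresents $Y\mapsto\hom(\Sig^iT,F_iY)$, and $\pi_jJ(\Sig^iT,F_iY)=0$ for $j\ge-1$ by (1). This proves full faithfulness. By the same vanishing, every attaching map $\Sig^iT\to qF_iY$ lifts to $\K(\C)$. Essential surjectivity follows by induction on the top degree.
\end{proof}

\begin{lem}\label{LemCell}
Let $\C\se\D$ be $n$-rigid, and regard two $n$-sequences $X,Y$ as diagrams in $\D$. Let $g_0\colon F_0X\to F_0Y$ and $g_n\colon F_nX\to F_nY$ commute in $h\D$ with the structure maps. Then they extend to a morphism $(F_iX)_{i\le n}\to(F_iY)_{i\le n}$ of diagrams.
\end{lem}
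\begin{proof}
Let $0<i<n$, and suppose that $g_{i-1}$ has been chosen compatibly with $g_n$. We obtain a square in $\D$ from $F_{i-1}X\to F_iX$ to $F_iY\to F_nY$. The obstruction to a diagonal filler $g_i\colon F_iX\to F_iY$ lies in $[\Sig^iX_i,F_nY/F_iY]$. This group vanishes, since $F_nY/F_iY\in\C_{[i+1,n]}$. The resulting commutative ladder in $h\D$ lifts to a morphism of diagrams, because the spine inclusion of $\Delta^n$ is inner anodyne.
\end{proof}

Taking $\D=\K(\C)$, we see that $X\sim Y$ if and only if there is a morphism $f\colon X\to Y$ such that $f_0=\id$, $f_{n+1}=\id$ and $|f|$ is an equivalence. For ordinary $\C$, this is homotopy equivalence with fixed end terms in the sense of \cite[Definition~2.17, Remark~2.18]{HLN}.

\section{Conflations in $n$-exact quasi-categories}\label{SecExact}

An $n$-sequence $X$ in an additive quasi-category $\C$ is \emph{$n$-exact} if
\begin{equation}\label{EqExact}
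[\Sig^iT,|X|]=0\quad\text{and}\quad[|X|,\Sig^{n+1-i}T]=0\qquad(T\in\C)
\end{equation}
hold in $\K(\C)$ for all $i\ge1$. It is \emph{weakly $n$-exact} if they hold for $1\le i\le n$. For ordinary $\C$, these groups are the homology groups of $\C(T,X_\bullet)$ and $\C(X_\bullet,T)$. So the first notion is Jasso's, and the second describes sequences of weak kernels and weak cokernels.

\begin{dfn}\label{DefExact}
Let $\C$ be an additive quasi-category with a class of $n$-exact sequences, called \emph{conflations}. A morphism is an \emph{inflation} (a \emph{deflation}) if it represents $d_{n+1}$ (respectively $d_1$) of a conflation. We call $\C$ an \emph{$n$-exact quasi-category} if the following hold.
\begin{itemize}
\item[(E1)] If $X$ is a conflation and $X^\flat\simeq Y^\flat$, then $Y$ is a conflation. The complexes $A\xrightarrow{\id}A$, placed in degrees $n+1,n$ or in degrees $1,0$, are conflations.
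\item[(E2)] Inflations are closed under composition, and so are deflations.
\item[(E3)] For any conflation $Y$ and any $c\colon C\to Y_0$, there are a conflation $X$ and a morphism $f\colon X\to Y$ with $f_0=c$ and $f_{n+1}=\id$. The dual statement holds for any $a\colon Y_{n+1}\to A$.
\end{itemize}
An additive functor is \emph{exact} if it preserves conflations.
\end{dfn}

\subsection{Acyclic sequences}

In this subsection, $\C$ is an $n$-rigid subcategory of a stable quasi-category $\D$. Call an $n$-sequence $X$ \emph{acyclic} if $q|X|=0$. The attaching map $\Sig^nX_{n+1}\to F_nX$ is then an equivalence in $\D$, and we define
\[ \delta_X\colon X_0=F_0X\longrightarrow F_nX\simeq\Sig^nX_{n+1}. \]
We abbreviate $\Sig^na\circ\delta$ to $a_*\delta$, and $\delta\circ c$ to $c^*\delta$.

\begin{lem}\label{LemAcyclic}
Let $X,Y$ be acyclic $n$-sequences.
\begin{enumerate}
\item $X$ is $n$-exact, and for $T\in\C$ the sequences induced by $\delta_X$
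\[ [T,X_1]\to[T,X_0]\to[T,\Sig^nX_{n+1}],\quad [X_n,T]\to[X_{n+1},T]\to[X_0,\Sig^nT] \]
are exact.
\item There is $f\colon X\to Y$ with $f_{n+1}=a$ and $f_0=c$ if and only if $a_*\delta_X=c^*\delta_Y$. If $X,Y$ have the same end terms, then $X\sim Y$ if and only if $\delta_X=\delta_Y$.
\item A morphism $\delta\colon C\to\Sig^nA$ comes from an acyclic $n$-sequence if and only if $\fib\delta\in\C_{[0,n-1]}$. A morphism $p$ of $\C$ is the differential $d_1$ of an acyclic $n$-sequence if and only if $\fib p\in\C_{[0,n-1]}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $q|X|=0$, the groups in \eqref{EqExact} are $\pi_0J(\Sig^iT,|X|)$ and $\pi_0J(|X|,\Sig^{n+1-i}T)$. They vanish for $i\ge1$ by Lemma~\ref{LemCompare}(1). By rigidity, the maps
\[ [T,F_1X]\to[T,F_nX]\quad\text{and}\quad[F_{n-1}X,\Sig^nT]\to[F_0X,\Sig^nT] \]
in $\D$ are injective. Now use the cofibre sequences $X_1\to X_0\to F_1X$ and $F_{n-1}X\to F_nX\to\Sig^nX_n$.

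(2) Necessity follows from the naturality of $\delta_X$. For sufficiency, apply Lemma~\ref{LemCell} to $g_0=c$ and $g_n=\Sig^na$. Extend the result by zero in degree $n+1$, and apply Lemma~\ref{LemCompare}(2). If $a$ and $c$ are identities, then $F_nX/F_0X\to F_nY/F_0Y$ is an equivalence in $\D$. By Lemma~\ref{LemCompare}(1) it is one in $\K(\C)$, so $f$ induces $X^\flat\simeq Y^\flat$.

(3) For acyclic $X$, we have $\Sig\fib\delta_X\simeq F_nX/F_0X$ and $\Sig^2\fib d_1\simeq|X|/F_1X$ in $\D$. This proves necessity. Conversely, if $\cofib\delta\in\C_{[1,n]}$, pull back a corresponding filtration to $\Sig^nA$. This gives $C=F_0\to\cdots\to F_n=\Sig^nA$, and we put $F_{n+1}=0$. For $p\colon B\to C$, put $F_0=C$ and $F_1=\cofib p$, and pull back a filtration of $\Sig F_1\in\C_{[2,n+1]}$ along $0\to\Sig F_1$. In both cases Lemma~\ref{LemCompare}(2) gives the required $n$-sequence.
\end{proof}

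\begin{prop}\label{PropSub}
If $\C\se\D$ is $n$-rigid and $n$-extension closed, the acyclic $n$-sequences make $\C$ an $n$-exact quasi-category.
\end{prop}
\begin{proof}
They are $n$-exact by Lemma~\ref{LemAcyclic}(1), and (E1) is clear. Axiom (E3) follows from parts (2) and (3) of that lemma. For composable deflations, $\fib(pp')\in\fib p'*\fib p$ lies in $\C_{[0,n-1]}$ by Lemma~\ref{LemClosed}. So $pp'$ is a deflation. Inflations are treated dually.
\end{proof}

\subsection{The stable hull}

Let $\C$ be an $n$-exact quasi-category. Call $|X|$ the \emph{defect} of the conflation $X$. Let $\mathscr A\se\K(\C)$ be the stable subcategory generated by the defects. The \emph{stable hull} of $\C$ is the Verdier quotient
\[ \D(\C)=\K(\C)/\mathscr A. \]
Exact functors out of $\D(\C)$ correspond to additive functors on $\C$ that make all conflations acyclic. Moreover $\D(\C\op)\simeq\D(\C)\op$, so the statements below can be dualized.

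Call $G\in\Mod h\C$ \emph{effaceable} if each $x\in G(C)$ is annihilated by some deflation $B\to C$. Effaceable functors are closed under subobjects, quotients and filtered colimits. By (E2) they are closed under extensions, hence also under direct sums. Let $\Ls\se\Mod\C$ be the localizing subcategory generated by the defects.

\begin{lem}\label{LemEff}
Defects are effaceable objects of the heart $\Mod h\C$. Every effaceable $G$ belongs to $\Ls$ and satisfies $[G,\Sig^iB]=0$ for $B\in\C$ and $i\le n$.
\end{lem}
\begin{proof}
By \eqref{EqExact}, the defect $|X|$ lies in the heart, where it is the cokernel of $h\C(-,X_1)\to h\C(-,X_0)$. It is effaceable by (E3). The description as a cokernel also shows that every effaceable functor is a quotient of a direct sum of defects. Starting from $G_0=G$, we can therefore choose short exact sequences
\[ 0\to G_{j+1}\to N_j\to G_j\to0 \]
with each $N_j$ a direct sum of defects.

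The sequence $G\to\Sig G_1\to\Sig^2G_2\to\cdots$ has colimit zero. So $G$ is the colimit of the objects $\fib(G\to\Sig^jG_j)$, which are iterated extensions of $N_0,\ldots,\Sig^{j-1}N_{j-1}$. Thus $G\in\Ls$. By \eqref{EqExact}, each $\hom(N_j,B)$ is concentrated in degrees $\le-n-1$. Such spectra are closed under desuspensions, extensions and limits, so they include $\hom(G,B)$.
\end{proof}

\begin{thm}\label{ThmHull}
Let $\C$ be an $n$-exact quasi-category.
\begin{enumerate}
\item The functor $\C\to\D(\C)$ is fully faithful. Its image is $n$-rigid and $n$-extension closed, and the conflations are exactly the acyclic $n$-sequences.
\item For $B\in\C$ and $i>0$, the functor $[-,\Sig^iB]$ computed in $\D(\C)$ is effaceable.
\item Let $\Phi\colon\D(\C)\to\D'$ be an exact functor of stable quasi-categories which is fully faithful on $\C$. If $[\Phi(-),\Sig^i\Phi B]$ is effaceable for all $B\in\C$ and $i>0$, then $\Phi$ is fully faithful.
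\end{enumerate}
\end{thm}
\begin{proof}
For $B\in\C$, let $\Gamma B\in\Mod\C$ be the filtered colimit of the objects $G$ over all $(G\to B)\in\mathscr A_{/B}$. Put $LB=\cofib(\Gamma B\to B)$. The formula for mapping spectra in a Verdier quotient \cite[Theorem~I.3.3]{NS} reads
\[ \hom_{\D(\C)}(M,B)\simeq\hom(M,LB)\qquad(M\in\K(\C)). \]
In particular $\hom(\Ls,LB)=0$.

Each $G\in\mathscr A$ has finitely many nonzero homotopy objects, all effaceable. By Lemma~\ref{LemEff}, $\tau_{\ge-n}G\in\Ls$ and $\Map(\tau_{\ge-n}G,B)$ is contractible. Truncation commutes with filtered colimits, so $U=\tau_{\ge-n}\Gamma B$ has the same two properties. Hence $\Map(U,\Gamma B)\simeq\Map(U,B)$ is contractible. The canonical map $U\to\Gamma B$ is then null, which forces $U=0$.

It follows that $\pi_jB\to\pi_jLB$ is bijective for $j>-n$. This gives full faithfulness and $n$-rigidity. For $j<0$, the functor $\pi_jLB\cong\pi_{j-1}\Gamma B$ is effaceable, which gives (2).

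Now let $\delta\colon C\to\Sig^nA$. By (2) there is a conflation $Y$ with $Y_0=C$ and $\delta d_1=0$, so $\delta$ extends to $F_1Y$. It extends further to $F_nY$, because the obstructions lie in $[\Sig^{i-1}Y_i,\Sig^nA]=0$ for $2\le i\le n$. Thus $\delta=a_*\delta_Y$ for some $a\colon Y_{n+1}\to A$. By (E3), there is a conflation $X$ with $\delta_X=\delta$. So $\C$ is $n$-extension closed, by Lemma~\ref{LemAcyclic}(3). If $X'$ is any acyclic $n$-sequence, apply this to $\delta=\delta_{X'}$. Then $X\sim X'$ by Lemma~\ref{LemAcyclic}(2), and $X'$ is a conflation by (E1). This proves (1).

For (3), let $B'=\hom(\Phi(-),\Phi B)\in\Mod\C$. Then $\hom(M,B')\simeq\hom(\Phi M,\Phi B)$ for $M\in\K(\C)$, so $\hom(\Ls,B')=0$. The cofibre $G$ of $LB\to B'$ therefore satisfies $\hom(\Ls,G)=0$. Its homotopy objects are effaceable and vanish in positive degrees. If $G\ne0$, let $j$ be maximal with $\pi_jG\ne0$. Then $\Sig^j\pi_jG\to G$ is a nonzero morphism from an object of $\Ls$, a contradiction. So $LB\simeq B'$, and (3) follows because $\C$ generates $\D(\C)$.
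\end{proof}

\begin{rem}
A $1$-sequence amounts to a square in $\C$ with a zero corner, and it is $1$-exact when this square is a pull-back and a push-out. The exact sequences of an exact quasi-category satisfy (E1)--(E3); for (E3) see \cite[Lemma~3.10]{NP2}. Conversely, Theorem~\ref{ThmHull} embeds any $1$-exact quasi-category as an extension-closed subcategory of a stable one. So $1$-exact means exact in the sense of \cite{Ba}, and $\D(\C)$ is then the stable hull of \cite{Kle}.
\end{rem}

\section{Cluster tilting subcategories}\label{SecCT}

\begin{dfn}[compare \cite{Ja,Kv}]
An additive subcategory $\C$ of an exact quasi-category $\Es$ is \emph{$n$-cluster tilting} if the following hold.
\begin{enumerate}
\item Each $Z\in\Es$ admits a deflation $T\to Z$ which is a right $\C$-approximation in $h\Es$, and an inflation $Z\to T'$ which is a left $\C$-approximation.
\item With morphisms computed in $\D(\Es)$, we have
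\begin{align*}
\C&=\{Z\in\Es\mid[\C,\Sig^iZ]=0\text{ for }0<i<n\}\\
&=\{Z\in\Es\mid[Z,\Sig^i\C]=0\text{ for }0<i<n\}.
\end{align*}
\end{enumerate}
\end{dfn}

\subsection{The ambient exact quasi-category}

Let $\C$ be $n$-exact. Inside $\D(\C)$, put
\[ \D_{\ge a}=\bigcup_b\C_{[a,b]},\qquad\D_{\le b}=\bigcup_a\C_{[a,b]},\qquad\Es(\C)=\D_{\ge0}\cap\D_{\le0}. \]
Let $\widehat\C$ consist of the $Z\in\D(\C)$ such that $Z\oplus T\in\C$ for some $T\in\C$. This is the weak idempotent completion of $\C$. Such a $Z$ lies in $\C_{[0,1]}\cap\C_{[-1,0]}$, so $\widehat\C\se\Es(\C)$.

\begin{lem}\label{LemHeart}
In $\D(\C)$ the following hold.
\begin{enumerate}
\item Each $\C_{[a,b]}$ is closed under extensions.
\item If $n\ge2$, then $\Es(\C)=\C_{[0,n-1]}\cap\C_{[1-n,0]}$. If $n=1$, then $\Es(\C)=\widehat\C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma~\ref{LemClosed} and induction, it suffices to show that $\fib\delta\in\C_{[0,m]}$ for $\delta\colon C\to\Sig^{m+1}A$ and $m\ge n$, assuming that $\C_{[1,m]}$ is closed under extensions. Some deflation $p\colon B\to C$ annihilates $\delta$. So $\delta$ factors through a morphism $\delta'\colon\cofib p\to\Sig^{m+1}A$, where $\cofib p\in\C_{[1,n]}$. Then $\fib\delta\in B*\fib\delta'$, and $\fib\delta'\in\Sig^m\C*\C_{[1,n]}\se\C_{[1,m]}$.

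(2) Let $n\ge2$. We claim that $\D_{\ge1}\cap\C_{[0,b]}\se\C_{[1,b]}$ for $b\ge n$. For $Z$ in the left-hand side, take $u\colon C\to Z$ with $C\in\C$ and $\cofib u\in\C_{[1,b]}$. Since $Z\in\D_{\ge1}$, the functor $[-,Z]$ is effaceable. So $up=0$ for some deflation $p\colon B\to C$. By (1),
\[ Z\oplus\Sig B\simeq\cofib(up)\in\cofib p*\cofib u\se\C_{[1,b]}. \]
As $b\ge2$, we get $Z\in(Z\oplus\Sig B)*\Sig^2B\se\C_{[1,b]}$, proving the claim. Repeated use of the shifts of this claim and of its dual gives $\D_{\ge a}\cap\D_{\le b}=\C_{[a,b]}$ whenever $b-a\ge n-1$. This implies the assertion.

For $n=1$, we use \cite[Theorem~1.7]{SW}: the hull carries a bounded heart structure whose heart is $\widehat\C$. The two halves of that structure contain $\C$ and are closed under extensions and under $\Sig$, respectively $\Sig^{-1}$. So they contain $\D_{\ge0}$ and $\D_{\le0}$, whence $\Es(\C)\se\widehat\C$.
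\end{proof}

By (1), $\Es(\C)$ is closed under extensions in $\D(\C)$, so it is an exact quasi-category. It is weakly idempotent complete, since the complement of a direct summand is both a fibre and a cofibre.

\begin{thm}\label{ThmCT}
The following hold.
\begin{enumerate}
\item If $\C$ is $n$-exact, then $\widehat\C$ is $n$-cluster tilting in $\Es(\C)$, and $\D(\Es(\C))\simeq\D(\C)$.
\item If $\C$ is $n$-cluster tilting in an exact quasi-category $\Es$, then the $n$-sequences acyclic in $\D(\Es)$ make $\C$ $n$-exact. The induced functor $\D(\C)\to\D(\Es)$ is an equivalence and identifies $\Es(\C)$ with $\widehat\Es$. For each $Z\in\Es(\C)$ there is $T\in\C$ with $Z\oplus T\in\Es$.
\item Exact functors $\C\to\C'$ of $n$-exact quasi-categories correspond, by restriction, to exact functors $\Es(\C)\to\Es(\C')$ carrying $\C$ into $\C'$.
\end{enumerate}
Thus weakly idempotent complete $n$-exact quasi-categories are equivalent to pairs consisting of a weakly idempotent complete exact quasi-category and an $n$-cluster tilting subcategory.
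\end{thm}
\begin{proof}
(1) Let $n\ge2$ and $Z\in\Es(\C)$. Lemma~\ref{LemHeart} gives a cofibre sequence $Z'\to T\to Z$ with $T\in\C$ and $Z'\in\C_{[0,n-2]}$. Also $Z'\in\Sig^{-1}Z*T\se\D_{\le0}$. So $T\to Z$ is a deflation in $\Es(\C)$, and it is a right approximation since $[\widehat\C,\Sig Z']=0$.

Next suppose that $Z\in\C_{[-m,0]}$ with $m<n$, and that $[\C,\Sig^iZ]=0$ for $0<i<n$. We show $Z\in\widehat\C$ by induction on $m$, the case $m=0$ being trivial. Take a cofibre sequence $\Sig^{-1}Z''\to Z\to T$ with $T\in\C$ and $Z''\in\C_{[1-m,0]}$. Its first map vanishes by hypothesis, so $T\simeq Z\oplus Z''$. By induction $Z''\in\widehat\C$, hence $Z\in\widehat\C$. Together with the dual statements, this verifies the two conditions for cluster tilting, once the hulls are identified. For $n=1$ they are trivial.

To identify the hulls, let $n$ be arbitrary and consider $Z\to\Sig^iZ'$ with $Z,Z'\in\Es(\C)$ and $i>0$. Precompose with a deflation $T\to Z$, where $T\in\C$. As $[-,\Sig^iZ']$ is effaceable, the composite is annihilated by a deflation $p$ of $\C$. This $p$ is a deflation of $\Es(\C)$, because $\fib p\in\C_{[0,n-1]}\cap\C_{[-1,0]}$. By Theorem~\ref{ThmHull}(3), applied to the $1$-exact quasi-category $\Es(\C)$, the functor $\D(\Es(\C))\to\D(\C)$ is fully faithful. Its image contains $\C$, so it is an equivalence.

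(2) We work in $\D(\Es)$, where $\C$ is $n$-rigid. For $Z^0\in\Es$, choose exact sequences $Z^{j+1}\to T_j\to Z^j$ given by right approximations. Induction shows that $[\C,\Sig^iZ^j]=0$ for $1\le i\le j\le n-1$. So $Z^{n-1}\in\C$. With the dual argument, we obtain
\begin{equation}\label{EqSandwich}
\Es\se\C_{[0,n-1]}\cap\C_{[1-n,0]}.
\end{equation}

By Theorem~\ref{ThmHull}(2) for $\Es$, any $\delta\colon Z\to\Sig^mA$ with $Z,A\in\Es$ and $m\ge1$ is annihilated by a deflation $T\to Z$ of $\Es$. We may take $T\in\C$. If $Z'$ is its fibre, then $\fib\delta\in T*\Sig\fib\delta'$ for some $\delta'\colon Z'\to\Sig^{m-1}A$. Since $\Es$ is closed under extensions, induction on $m$ gives $\fib\delta\in\C_{[0,m-2]}*\Sig^{m-1}\Es$. For $m=n$, \eqref{EqSandwich} and Lemma~\ref{LemClosed} yield
\[ \fib\delta\in\C_{[0,n-2]}*\C_{[0,n-1]}=\C_{[0,n-1]}. \]
So $\C$ is $n$-extension closed, and it is $n$-exact by Proposition~\ref{PropSub}.

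A deflation of $\Es$ between objects of $\C$ is a deflation of $\C$, by \eqref{EqSandwich} and Lemma~\ref{LemAcyclic}(3). Hence Theorem~\ref{ThmHull}(3) shows that $\D(\C)\to\D(\Es)$ is fully faithful. It is essentially surjective by \eqref{EqSandwich}. By \eqref{EqSandwich} and Lemma~\ref{LemHeart}(1), $\C$ and $\Es$ define the same $\D_{\ge0}$ and $\D_{\le0}$. So $\Es(\C)=\widehat\Es$, by Lemma~\ref{LemHeart}(2) for $\Es$.

Finally, let $Z\oplus U\in\Es$ with $U\in\Es$. Choose an exact sequence $U\to T\to U'$ in $\Es$ with $T\in\C$. Then $Z\oplus T\in(Z\oplus U)*U'\se\Es$.

(3) By (1) and the universal property of the hull, both quasi-categories of functors are equivalent to that of exact functors $\D(\C)\to\D(\C')$ carrying $\C$ into $\C'$.
\end{proof}

\begin{rem}\label{RemSplice}
In (2), a conflation $X$ is spliced from cofibre sequences $Z_{i+1}\to X_i\to Z_i$, where $Z_i=\Sig^{1-i}F_{i-1}X\in\Es(\C)$. Adding suitable objects of $\C$ to $Z_2,\ldots,Z_n$, we get $X\sim X'$ with $X'$ spliced from exact sequences of $\Es$. So the structure in (2) is the smallest one containing all such spliced sequences. See the last section of \cite{Kv} for the ordinary case.
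\end{rem}

\subsection{The completeness hypothesis}\label{SubCounter}

Assume $n\ge2$. Let $R$ be the ring of eventually constant sequences in a field $\Bbbk$. It is von Neumann regular, so its finitely generated projective modules form an abelian category in which all short exact sequences split. Such a module $P$ has an eventually constant sequence of ranks $r_1,r_2,\ldots$, with eventual value $r_\infty$. Put
\[ \mu(P)=\sum_{j\ge1}(r_\infty-r_j). \]
This is additive in $P$. If $e\in R$ is the idempotent supported on the first $m$ entries, then $\mu(eR)=-m$ and $\mu((1-e)R)=m$.

Let $\Es_0$ be the abelian category of cochain complexes $M^1\to\cdots\to M^{n+1}$ of such modules. Let $S_i(P)$ be $P$ in degree $i$, and let $D_i(P)$ be $P\xrightarrow{\id}P$ in degrees $i,i+1$. Every object is a finite direct sum of these, and there are exact sequences
\begin{equation}\label{EqDisc}
0\to S_{i+1}(P)\to D_i(P)\to S_i(P)\to0\qquad(1\le i\le n).
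\end{equation}
The objects $D_i(P)$ and $S_{n+1}(P)$ are projective, while $D_i(P)$ and $S_1(P)$ are injective. From \eqref{EqDisc} we get $\operatorname{Ext}^j(S_i(P),M)=\operatorname{Hom}_R(P,H^{i+j}M)$ for $j>0$, and dually. Hence
\[ \T=\{M\in\Es_0\mid H^iM=0\text{ for }2\le i\le n\} \]
is $n$-cluster tilting in $\Es_0$, with approximations supplied by \eqref{EqDisc}. Define
\[ \nu(M)=\mu\big(\operatorname{im}(M^1\to M^2)\big),\qquad\C=\{M\in\T\mid\nu(M)\ge0\}. \]

\begin{thm}\label{ThmCounter}
The $n$-sequences in $\C$ that are exact in $\Es_0$ make $\C$ an $n$-exact category. No exact quasi-category contains $\C$ as an $n$-cluster tilting subcategory with this induced $n$-exact structure.
\end{thm}
\begin{proof}
The projective object $W=D_1((1-e)R)$ has $\nu(W)=m$. Adding it, for large $m$, moves any object of $\T$ into $\C$. As $n\ge2$, we can add complexes $W\xrightarrow{\id}W$ so as to reach all $n$ terms of a complex in degrees $0,\ldots,n-1$. Therefore $\C_{[0,n-1]}=\T_{[0,n-1]}$ in $\D(\Es_0)$. So $\C$ is $n$-rigid and $n$-extension closed, hence $n$-exact. By Remark~\ref{RemJasso} below, it is also $n$-exact in Jasso's sense.

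Each object of $\C$ is a quotient of a projective object lying in $\C$. The quotient map is a deflation of $\C$, by \eqref{EqSandwich} for $\T$. So Theorem~\ref{ThmHull}(3) gives $\D(\C)\simeq\D(\Es_0)$, and Lemma~\ref{LemHeart}(2) gives $\Es(\C)=\Es(\T)=\Es_0$.

Suppose that $\C$ is $n$-cluster tilting in $\Es$, with the given structure. By Theorem~\ref{ThmCT}(2), $\Es$ is an extension-closed subcategory of $\Es_0$, and there are $T_2,\ldots,T_n\in\C$ with $S_i(R)\oplus T_i\in\Es$. Also $\Es\cap\T=\C$, by the orthogonality condition for cluster tilting.

Take $e$ with $m>\nu(T_2)+\cdots+\nu(T_n)$. Put $P_i=eR$ for odd $i$ and $P_i=(1-e)R$ for even $i$, so that $R=P_i\oplus P_{i+1}$. For $1\le j\le n$, put
\[ Y_j=S_j(P_j)\oplus\bigoplus_{1\le i<j}D_i(P_i)\oplus\bigoplus_{2\le i\le j}T_i. \]
Then $Y_1\in\C$. For $j<n$, the sequence \eqref{EqDisc} with $i=j$ and $P=P_j$ shows that $Y_{j+1}$ is an extension of $Y_j$ by $S_{j+1}(R)\oplus T_{j+1}$. So $Y_n\in\Es$. In the same way,
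\[ Y=\bigoplus_{1\le i\le n}D_i(P_i)\oplus\bigoplus_{2\le i\le n}T_i \]
is an extension of $Y_n$ by $S_{n+1}(P_n)\in\C$. Thus $Y\in\Es\cap\T=\C$. But $\nu(Y)=-m+\sum_i\nu(T_i)<0$, a contradiction.
\end{proof}

\section{$n$-exangulated structure on the homotopy categories}\label{SecExang}

For a morphism $f\colon X\to Y$ of $n$-sequences, let $M_f$ be the cone of the induced morphism between the brutal truncations to degrees $\le n$. It is an $n$-sequence
\[ X_n\to X_{n-1}\oplus Y_n\to\cdots\to X_0\oplus Y_1\to Y_0. \]

\begin{dfn}\label{DefExang}
Let $\B$ be an additive quasi-category and $\E$ a biadditive functor from $(h\B)\op\times h\B$ to abelian groups. Let $\sfr$ assign to each $\delta\in\E(C,A)$ a $\sim$-class of $n$-sequences with $X_{n+1}=A$ and $X_0=C$. Call $(X,\delta)$ \emph{distinguished} if $X\in\sfr(\delta)$. The triple $(\B,\E,\sfr)$ is \emph{$n$-exangulated} if the following hold for all distinguished $(X,\delta)$ and $(Y,\rho)$.
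\begin{itemize}
\item[(R0)] If $a_*\delta=c^*\rho$, there is $f\colon X\to Y$ with $f_{n+1}=a$ and $f_0=c$.
\item[(R1)] $X$ is weakly $n$-exact, and the sequences
\begin{gather*}
h\B(-,X_1)\to h\B(-,X_0)\to\E(-,X_{n+1}),\\
h\B(X_n,-)\to h\B(X_{n+1},-)\to\E(X_0,-)
\end{gather*}
induced by $\delta$ are exact.
\item[(R2)] The two complexes in (E1) realize $0\in\E(0,A)$ and $0\in\E(A,0)$.
\item[(EA1)] The morphisms occurring as $d_{n+1}$ in distinguished pairs are closed under composition, and so are those occurring as $d_1$.
\item[(EA2)] If $\delta=c^*\rho$, there is $f\colon X\to Y$ with $f_{n+1}=\id$ and $f_0=c$ such that $(M_f,(d^X_{n+1})_*\rho)$ is distinguished. The dual statement also holds.
\end{itemize}
\end{dfn}

For ordinary $\B$, this is \cite[Definitions~2.22 and 2.32]{HLN} with the indices reversed. If moreover $n=1$, it means that $\B$ is extriangulated \cite[Proposition~4.3]{HLN}.

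\subsection{Construction of $\E$ and $\sfr$}

Let $\C$ be an $n$-exact quasi-category, and define
\[ \E(C,A)=[C,\Sig^nA]\quad\text{in }\D(\C). \]
By Theorem~\ref{ThmHull} and Lemma~\ref{LemAcyclic}, $X\mapsto\delta_X$ is a bijection from the $\sim$-classes of conflations with end terms $A,C$ onto $\E(C,A)$. It is compatible with (E3). For $n=1$ we therefore recover the functor of \cite{NP2}.

Let $\varphi\colon\C\to\B$ be any additive functor inducing an isomorphism $h\C\cong h\B$, which we treat as an identification. We also write $\varphi$ for its colimit-preserving extension $\Mod\C\to\Mod\B$. Define $\sfr(\delta_X)$ to be the class of $\varphi X$.

\begin{lem}\label{LemLift}
Let $X$ and $Y$ be $n$-sequences in $\C$ and $\B$ respectively, with $Y\sim\varphi X$. Then there are $X'\sim X$ and an equivalence $\varphi X'\simeq Y$ inducing the identity on every term.
\end{lem}
\begin{proof}
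Connective modules are generated under colimits by the representable ones, and $\pi_0$ preserves colimits of connective modules. Hence, if $M$ is $i$-connective, so is $\varphi M$, and $\pi_iM\cong\pi_i\varphi M$. Objects of $\K(\C)$ are bounded below. So on $\K(\C)$, the functor $\varphi$ reflects $i$-connectivity and reflects equivalences.

Fix an equivalence $\varphi X^\flat\simeq Y^\flat$ inducing the identities of the end terms, and put $F'_0=F_0X$. Suppose that $F'_0\to\cdots\to F'_{i-1}\to F_nX$ has been constructed, lifting $F_0Y\to\cdots\to F_{i-1}Y\to F_nY$. Put $Q=F_nX/F'_{i-1}$. Then $\varphi Q\simeq F_nY/F_{i-1}Y$ is $i$-connective. So the canonical map $\Sig^iY_i\to\varphi Q$ lifts to some $u\colon\Sig^iY_i\to Q$. The pull-back $F'_i=F_nX\times_Q\Sig^iY_i$ continues the construction. For $i=n$, the map $\varphi u$ is an equivalence, hence so is $u$. Thus $F'_n\simeq F_nX$, and we put $F'_{n+1}=|X|$.
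\end{proof}

\begin{thm}\label{ThmAxioms}
The triple $(\B,\E,\sfr)$ satisfies all the conditions of Definition~\ref{DefExang}, except possibly the weak $n$-exactness in {\rm (R1)}. So it is $n$-exangulated if and only if $\varphi X$ is weakly $n$-exact for every conflation $X$.
\end{thm}
\begin{proof}
By Lemma~\ref{LemLift} and (E1), every distinguished pair has the form $(\varphi X,\delta_X)$ for a conflation $X$. Since $\varphi$ preserves cones, it suffices to treat $\B=\C$. Then (R0) and the two exact sequences in (R1) come from Lemma~\ref{LemAcyclic}, while (R2) and (EA1) come from (E1) and (E2).

For (EA2), take any $f\colon X\to Y$ with $f_{n+1}=\id$ and $f_0=c$, and put $A=X_{n+1}$. The inclusion $\iota\colon M_f\to\Cone(f)$ is an equivalence on $F_i$ for $i\le n$. The cofibre of $|\iota|$ is that of $\Sig^{n+1}f_{n+1}$, which is zero. Hence $|M_f|\simeq\cofib|f|$ vanishes in $\D(\C)$, and $M_f$ is a conflation by Theorem~\ref{ThmHull}.

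Let $V$ be the diagram obtained from $\Cone(f)$ by replacing $F_{n+1}$ with $F_{n+2}=|\Cone(f)|$. The composite $M_f\to\Cone(f)\to V$ is an equivalence. So $\iota$ has a retraction $r$. Its components are $r_i=\id$ for $i\le n$, and $r_{n+1}=[\,\id\ \ u\,]\colon X_n\oplus A\to X_n$ for some $u$. As $r$ induces a chain map, $r_{n+1}$ annihilates the differential
\[ \begin{bmatrix}-d^X_{n+1}\\ \id\end{bmatrix}\colon A\to X_n\oplus A. \]
Thus $u=d^X_{n+1}$. The composite $Y\to\Cone(f)\to M_f$ therefore has components $\id$ in degree $0$ and $d^X_{n+1}$ in degree $n+1$. Lemma~\ref{LemAcyclic}(2) gives $\delta_{M_f}=(d^X_{n+1})_*\delta_Y$, as required.

The dual statement follows by passing to $\C\op$. This changes $\delta_X$ only by a universal sign, which does not affect the axiom.
\end{proof}

\subsection{Higher exangulation of $h_k\C$}

Let $\varphi\colon\C\to h_k\C$ be the canonical functor to the homotopy $k$-category \cite[Section~2.3.4]{L1}. It is additive, and it truncates mapping spaces to degrees $<k$.

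\begin{thm}\label{ThmTrunc}
Let $\C$ be $n$-exact and $k\ge1$. Let $m$ be the least integer $\ge k$ such that $\pi_m\Map(T,T')\ne0$ for some $T,T'\in\C$, or $m=\infty$ if there is none.
\begin{enumerate}
\item If $m\ge n$, in particular if $k\ge n$, then $(h_k\C,\E,\sfr)$ is $n$-exangulated.
\item Suppose that $m<n$ and that $(h_k\C,\E,\sfr)$ is $n$-exangulated. Then, for all $T\in\C$, the functor $\pi_m\Map(T,-)$ sends deflations to surjections and $\pi_m\Map(-,T)$ sends inflations to surjections. If $m=n-1$, these two conditions are also sufficient.
\end{enumerate}
\end{thm}
\begin{proof}
Let $I(M,N)$ be the fibre of $\hom(M,N)\to\hom(\varphi M,\varphi N)$. For $T,T'\in\C$ we have $I(T,T')=\tau_{\ge m}\hom(T,T')$. If $X$ is a conflation, $I(T,|X|)$ is an iterated extension of the spectra $\Sig^iI(T,X_i)$. So it is $m$-connective, and for finite $m$,
\[ \pi_mI(T,|X|)=\operatorname{coker}\big(\pi_m\Map(T,X_1)\to\pi_m\Map(T,X_0)\big). \]
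Since $X$ is $n$-exact and $m\ge1$, the long exact sequence gives
\[ [\Sig^iT,\varphi|X|]\cong\pi_{i-1}I(T,|X|)\qquad(i\ge1). \]
Thus the first half of weak $n$-exactness for $\varphi X$ holds if and only if $I(T,|X|)$ is $n$-connective for all $T$. The second half is dual. Both assertions now follow from Theorem~\ref{ThmAxioms}.
\end{proof}

For instance, if $n=2$, then $(h\C,\E,\sfr)$ is $2$-exangulated exactly when the two surjectivity conditions hold for $\pi_1$.

\begin{prop}\label{PropFunctor}
An exact functor $\Phi\colon\C\to\C'$ induces a natural transformation $\gamma\colon\E\to\E'(\Phi-,\Phi-)$ such that $(h_k\Phi,\gamma)$ preserves distinguished pairs for every $k$. That is, $(h_k\Phi,\gamma)$ is an $n$-exangulated functor whenever its source and target are $n$-exangulated.
\end{prop}
\begin{proof}
The extension $\D(\C)\to\D(\C')$ of $\Phi$ defines $\gamma$, and $\gamma(\delta_X)=\delta_{\Phi X}$ for each conflation $X$.
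\end{proof}

\begin{rem}\label{RemJasso}
Jasso's $n$-exact categories correspond to the $n$-exangulated categories with monic inflations and epic deflations, with the same conflations \cite{Kla}. These satisfy (E1)--(E3). Conversely, an ordinary category satisfying Definition~\ref{DefExact} is of this kind, by Theorem~\ref{ThmTrunc}(1). So the two notions of $n$-exactness agree for ordinary categories.
\end{rem}

\begin{ex}\label{ExSharp}
Let $n\ge2$, and let $A\to P\to Q$ be the non-split exact sequence formed by the three indecomposable representations of the quiver $A_2$ over $\Bbbk$. In the bounded derived quasi-category, put $C=\Sig^{n-1}Q$ and $\C=\add(A\oplus P\oplus C)$. Apart from scalars, the graded morphisms between the three summands are the multiples of
\[ A\to P,\qquad\Sig^{n-1}P\to C,\qquad\delta\colon C\to\Sig^nA. \]
So $\C$ is $n$-rigid. Every extension of degree $n$ is a direct sum of copies of $\delta$ and a zero morphism, and $\fib\delta=\Sig^{n-1}P$. Hence $\C$ is $n$-extension closed. The class $\delta$ is realized by $A\to P\to0\to\cdots\to0\to C$. Thus $0\to C$ is a deflation, although $\pi_{n-1}\Map(P,C)\ne0$. By Theorem~\ref{ThmTrunc}(2), $(h_k\C,\E,\sfr)$ is not $n$-exangulated for any $k<n$.

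In fact, no complex $Y$ in $h\C=\add(A\oplus P)\times\add C$ satisfies (R1) together with $\delta$. The first component of such a $Y$ would be an exact complex $A\to Y'_n\to\cdots\to Y'_1\to0$ of projective representations. The image of $A\to Y'_n$ would then be a direct summand, so this map would be a split monomorphism or zero. In the first case $\delta=0$. In the second case $h\C(A,P)\to\E(C,P)=0$ would be injective. Both are false.
\end{ex}

\begin{ex}\label{ExNonvanishing}
Let $\T$ be the ordinary $n$-exact category of Subsection~\ref{SubCounter}, and let $P=D_1(R)$, which is projective and injective. Let $V$ be a graded vector space concentrated in positive homological degrees. Let $\B$ be the dg nerve of the trivial square-zero extension of $\T$ with Hom-complexes
\[ \T(T,T')\oplus\big(\T(P,T')\otimes_\Bbbk V\otimes_\Bbbk\T(T,P)\big), \]
and let $\varphi\colon\T\to\B$ be the inclusion. For a conflation $X$, the complexes $\T(P,X_\bullet)$ and $\T(X_\bullet,P)$ are acyclic, so $\varphi X$ is $n$-exact. By Theorem~\ref{ThmAxioms}, the $n$-sequences $Y\sim\varphi X$ satisfy (E1)--(E3). So $\B$ is $n$-exact, with non-split conflations. These remain $n$-exact in $h\B=\T$, hence $h\B$ is $n$-exangulated. Yet $\pi_j\Map(P,P)\ne0$ whenever $V_j\ne0$, so the vanishing hypothesis can fail in every degree.
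\end{ex}

Extending the terminology of \cite{NP2}, call an ordinary $n$-exangulated category \emph{topological} if it is equivalent to $(h\C,\E,\sfr)$ for some $n$-exact quasi-category $\C$. By Theorem~\ref{ThmHull}, it then embeds in a triangulated category, with $\E=[-,\Sig^n-]$. If it is weakly idempotent complete, Theorem~\ref{ThmCT} makes it $n$-cluster tilting in the extriangulated category $h\Es(\C)$. Not every $n$-exangulated category is topological, as the next example shows.

\begin{ex}
By \cite{BJT}, the finitely generated free $\Z/4$-modules carry an $(n+2)$-angulation in which the sequence with all terms $\Z/4$ and all maps $2$ is distinguished. For odd $n$ it is not topological. This is due to \cite{MSS} for $n=1$, and it strengthens the non-algebraicity proved in \cite{BJT}.

Indeed, suppose that a conflation $X$ lifts the complex $\Z/4\xrightarrow{2}\cdots\xrightarrow{2}\Z/4$ with $n+2$ terms. Its defect lies in $\Mod h\C$ and is annihilated by $2$. Applying $\K(\C)\to\K(h\C)$, we see that $2\cdot\id$ is null-homotopic on this complex. So $2=2(t_{i-1}+t_i)$ for $0\le i\le n+1$, for some $t_i\in\Z/4$ with $t_{-1}=t_{n+1}=0$. Summing gives $2(n+2)=0$ in $\Z/4$, so $n$ is even.
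\end{ex}

The following question, which extends \cite[Question~2]{Kv}, is left open outside the topological case.

\begin{question}
Is every weakly idempotent complete $n$-exangulated category an $n$-cluster tilting subcategory of an extriangulated category?
\end{question}

\subsection{Comparison with $(n+2)$-angulations in the stable case}

Give a stable quasi-category $\D$ the exact structure consisting of all cofibre sequences. It is then its own hull, by Theorem~\ref{ThmHull}(3).

\begin{prop}\label{PropStable}
Let $\C$ be $n$-cluster tilting in a stable quasi-category $\D$. The following are equivalent.
\begin{enumerate}
\item $(h\C,\E,\sfr)$ is $n$-exangulated.
\item $[\Sig^i\C,\C]=0$ for $0<i<n$.
\item $\Sig^n\C=\C$.
\end{enumerate}
In this case the distinguished pairs are the standard $(n+2)$-angles of \cite{GKO}, up to a universal sign in the last morphism.
\end{prop}
\begin{proof}
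Every morphism $0\to C$ is a deflation, so (1) and (2) are equivalent by Theorem~\ref{ThmTrunc}. By the two orthogonality conditions for cluster tilting, (2) is equivalent both to $\Sig^{-n}\C\se\C$ and to $\Sig^n\C\se\C$. Finally, acyclic $n$-sequences correspond to towers of triangles $Z_{i+1}\to X_i\to Z_i\to\Sig Z_{i+1}$, as in Remark~\ref{RemSplice}. Up to sign, $\delta_X$ is the composite of the connecting morphisms. This is the construction of \cite{GKO}.
\end{proof}

\begin{cor}
Every weakly idempotent complete topological $(n+2)$-angulated category is equivalent, as an $n$-exangulated category, to an $n$-cluster tilting subcategory of a topological triangulated category which is closed under $\Sig^{\pm n}$.
\end{cor}
\begin{proof}
Write the category as $h\C$. Each $0\to C$ is a deflation of $\C$, by Lemma~\ref{LemLift}. So $\Sig^{-1}\C\se\C_{[0,n-1]}$, and Lemma~\ref{LemHeart}(1) gives $\D_{\ge0}=\D(\C)$. Dually $\D_{\le0}=\D(\C)$. Thus $\Es(\C)$ is stable, and we conclude by Theorem~\ref{ThmCT} and Proposition~\ref{PropStable}.
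\end{proof}

In the algebraic case, this corollary is \cite[Theorem~B]{Kv}.

\end{document}
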